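\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\Spc}{\mathbf S}
\newcommand{\Sfin}{\mathbf S^{\mathrm{fin}}_*}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\rL}{\mathrm L}
\newcommand{\oL}{\overline{\mathrm L}}
\newcommand{\uc}{\underline c}
\newcommand{\uy}{\underline y}
\newcommand{\exc}{\mathrm{exc}}
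\newcommand{\fl}{\mathrm{fl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ib}{\operatorname{IbMod}^{\mathrm{st}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\HQ}{HQ}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\colim}{colim}

\title[Cotangent complex and deformation theory of arbitrary operads]{Cotangent complex and deformation theory of arbitrary enriched operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first part of this paper computes the cotangent complex of every operad enriched in a presentably symmetric monoidal $\infty$-category. It is the desuspension of the levelwise product of the operad with the Pirashvili functor. This removes the hypotheses from theorems of Hoang and of Harpaz--Hoang. The second part determines the space of first-order deformations of every operad in a stable base. This space maps to Quillen cohomology with discrete fibers, which we describe explicitly. Over any field, we deduce that the deformation functor of a dg operad can be a formal moduli problem only if all its colors have connective endomorphism complexes. The converse holds when each complex of operations has arbitrarily long gaps in its negative homology, and it holds for no larger class of complexes.
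\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \textbf{operad} can be deformed, just as its algebras can, and one expects its infinitesimal deformations to be measured by \textbf{Quillen cohomology}. To use this expectation one needs a formula for the \textbf{cotangent complex}, and a theorem comparing the resulting cohomology with actual deformations. The following is known.

\begin{enumerate}[(1)]
\item Harpaz, Nuiten and Prasma \cite{HNP1} computed the cotangent complex of an enriched category. Hoang \cite{Ho} extended this to operads in suitable model categories, assuming that the operad is cofibrant and satisfies a further condition called goodness.

\item Harpaz and Hoang \cite{HH} made the formula explicit for dg operads that are $\Sigma$-cofibrant and connective. For connective dg operads over a field of characteristic $0$, they proved that deformations form a \textbf{formal moduli problem} and that first-order deformations are classified by Quillen cohomology. Hinich \cite{Hin} had earlier treated connective operadic algebras.

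\item Without connectivity, difficulties are known for related deformation problems. Lurie \cite[\S5]{DAGX} showed that deformations of an object, or of a linear $\infty$-category, approximate a formal moduli problem, and that bounded below objects give an actual one. For dg categories, some Hochschild classes correspond only to curved deformations \cite{KL,LV,BKP}.
\end{enumerate}

Many familiar operads are not connective, for instance suitable shifts of the Lie operad or of the $\mathrm E_n$-operads, and most endomorphism operads. This paper treats all operads. The formula for the cotangent complex holds with no hypothesis. The comparison with deformations does not, and we compute exactly how it fails.

\subsection{Some terminology and notations}

\begin{enumerate}[(1)]
\item A \textbf{base category} is a presentably symmetric monoidal $\infty$-category $(\V,\otimes,\one)$. We write $\Op(\V)$ for the $\infty$-category of colored $\V$-enriched $\infty$-operads up to Dwyer--Kan equivalence. A \textbf{dg operad} over a commutative ring $\kk$ is an object of $\Op(\Mod_\kk)$, where $\Mod_\kk$ is the unbounded derived $\infty$-category. Gradings are homological.

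\item For a sequence of colors $\uc=(c_1,\dots,c_m;c)$, the object $\P(\uc)\in\V$ is called a \textbf{level} of $\P$.

\item For an object $Z$ of a presentable $\infty$-category $\C$, we write $\T_Z\C=\Sp(\C_{Z//Z})$ for the \textbf{tangent category} and $\rL_Z\in\T_Z\C$ for the cotangent complex. We put
\[\HQ^\star(Z;N)=\Map(\rL_Z,N),\qquad \HQ^n(Z;N)=\pi_0\HQ^\star(Z;N[n]).\]
For an operad, these always refer to $\C=\Op(\V)$.

\item $\Ib(\P)$ is the $\infty$-category of \textbf{stable infinitesimal $\P$-bimodules} (\S\ref{s:tangent}). When $\V$ is stable, these are the usual infinitesimal bimodules.

\item For an augmented commutative algebra $R$ in a stable base $\V$, the \textbf{space of deformations} $\Def(\P,R)$ is the fiber over $\P$ of the base change map $\Op(\Mod_R)^\simeq\to\Op(\V)^\simeq$.

\item A complex $M$ is \textbf{lacunary} if for every $a\ge0$ there are arbitrarily negative integers $m$ such that $H_iM=0$ for $m-a\le i\le m$. Bounded below complexes are lacunary.
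\end{enumerate}

\subsection{Cotangent complex of enriched operads}

Let $t$ be the spectrum-valued Pirashvili functor, with $t(m)=\mathbb S^{\oplus m}$, and let $\boxtimes$ denote the levelwise product.

\begin{thm}[\ref{t:cotan}]\label{t:A}
Let $\V$ be any base category and let $\P\in\Op(\V)$. There is an equivalence $\T_\P\Op(\V)\simeq\Ib(\P)$, under which
\[\rL_\P\simeq\oL_\P[-1],\qquad\text{where}\quad \oL_\P=\P\boxtimes t,\quad \oL_\P(\uc)\simeq\big(\rL_{\P(\uc)}\big)^{\oplus m}.\]
If $\V$ is stable, then $\oL_\P(\uc)\simeq\P(\uc)^{\oplus m}$.
\end{thm}

\begin{rem}
For $\V=\Mod_\kk$ this is the formula of \cite{HH}, now without connectivity or $\Sigma$-cofibrancy. For spaces it is Hoang's formula for simplicial operads \cite{Ho}. It applies equally to all operads in spectra, or in any category of sheaves. As in \cite{HNP1,Ho}, we obtain $\rL_\P[1]$ by stabilizing products with spheres. Our proof differs from theirs in that it reduces every base category to spaces, by way of free operads.
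\end{rem}

\subsection{Deformation theory and Quillen cohomology}

Let $\V$ be stable, let $A\in\V$, and let $\one\oplus A$ be the trivial square-zero extension. A point $\xi$ of $\HQ^\star(\P;\P\otimes A[1])$ has a \textbf{curvature} in $H_{-2}(\P(c;c)\otimes A)$ at each color $c$. A \textbf{lift} of $c$ is a nullhomotopy of this curvature. Lifts of the colors in $\uc$ determine an operator
\[u:\P(\uc)\longrightarrow\P(\uc)\otimes A[1].\]
A set of equivalence classes of lifts is \textbf{admissible} if it contains a lift of every color and all the operators it determines are locally nilpotent. Precise definitions are in \S\ref{s:curv}.

\begin{thm}[\ref{t:main}]\label{t:B}
For every $\P\in\Op(\V)$ and every $A\in\V$ there is a natural map
\[\kappa_A:\Def(\P,\one\oplus A)\longrightarrow\HQ^\star(\P;\P\otimes A[1]).\]
Its fiber over $\xi$ is empty if $\xi$ has a nonzero curvature. Otherwise the fiber is discrete, and its points are the admissible sets of lifts.
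\end{thm}

\begin{thm}[\ref{t:fmp}]\label{t:C}
Let $\P$ be a dg operad over a field $\kk$ of any characteristic.
\begin{enumerate}[(1)]
\item There is a map with discrete fibers from $\Def(\P,-)$ to a formal moduli problem whose value at $\kk\oplus A$ is $\HQ^\star(\P;\P\otimes A[1])$.
\item If $\Def(\P,-)$ is itself a formal moduli problem, then $\P(c;c)$ is connective for every color $c$.
\item The converse of \textup{(2)} holds if every level of $\P$ is lacunary.
\item Every complex that is not lacunary is the only level, apart from $\P(1)=\kk$, of an operad for which this converse fails.
\end{enumerate}
\end{thm}

So, among operads with bounded below levels, the connectivity assumed in \cite{HH} is needed precisely for the endomorphisms of single colors. The assumption on the characteristic is not needed at all.

\begin{rem}
Curvature and lifts are familiar for dg categories. De Deken and Lowen \cite{DL} use lifts to construct curvature compensating deformations. The nilpotence condition is a form of Koszul duality for modules, as in \cite[\S3]{DAGX}, and (1) follows the pattern of \cite[\S5]{DAGX}. To our knowledge, the exact description in Theorem~\ref{t:B} and parts (2)--(4) of Theorem~\ref{t:C} are new.

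One case is left without a simple criterion. Suppose that all $\P(c;c)$ are connective but some level is not lacunary. Then Theorem~\ref{t:B} still gives all first-order deformations, but our only test for being a formal moduli problem is the gluing description in Proposition~\ref{p:glue}.
\end{rem}

\section{Background and conventions}

All categories and constructions are $\infty$-categorical. We write $\Spc$ for spaces and $\Sfin$ for finite pointed spaces. For a space $X$, we write $X\odot Z$ for the colimit of the constant diagram on $X$ with value $Z$.

\subsection{Enriched operads}

We use the following results of Chu and Haugseng \cite{CH}.

\begin{enumerate}[(O1)]
\item For a space $X$, the category $\Op_X(\V)$ of operads with space of colors $X$ consists of the algebras in $\V$ over an indexing category that depends only on $X$. Thus lax symmetric monoidal functors act levelwise, and $\V\mapsto\Op_X(\V)$ preserves limits. A fully faithful symmetric monoidal functor $\V\to\V'$ identifies $\Op_X(\V)$ with the operads in $\V'$ whose levels lie in $\V$. The categories $\Op_X(\V)$ are the fibers of a Cartesian fibration $\Op^\fl(\V)\to\Spc$. Its Cartesian arrows are the restrictions of colors $f^*\Q\to\Q$, that is, the fully faithful maps.

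\item An operad $\P$ is \textbf{complete} if the space of paths between any two colors $x,y$ maps by an equivalence to the space of invertible elements of $\Map(\one,\P(x;y))$. The complete operads form a presentable reflective subcategory $\Op(\V)$. The completion $\P\to\widehat\P$ is a Dwyer--Kan equivalence, meaning that it is fully faithful and essentially surjective, and completion inverts all such maps. A symmetric monoidal left adjoint $\phi:\V\to\V'$ induces a left adjoint $\phi_!:\Op(\V)\to\Op(\V')$, given by applying $\phi$ levelwise and completing.

\item For a set $C$, the category $\Op_C(\V)$ is that of algebras over the operad of $C$-colored operads. Hence it is monadic over $\V^\Lambda$, where $\Lambda$ is the set of sequences $\uc$, and its limits and sifted colimits are computed levelwise \cite[\S3.2]{HA}.

\item $\Op(\Spc)$ is equivalent to Lurie's category of $\infty$-operads (see also \cite{Bar}).
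\end{enumerate}

We write $\col\Q$ for the space of colors of a complete operad $\Q$. The next lemma is the operadic form of the viewpoint of flagged categories \cite{AF}; compare \cite{Z}.

\begin{lem}\label{l:flag}
Completion identifies $\Op^\fl(\V)$ with the category of pairs $(\Q,f)$, where $\Q\in\Op(\V)$ and $f:X\to\col\Q$ is surjective on $\pi_0$. This is compatible with base change.
\end{lem}

\begin{proof}
The inverse sends $(\Q,f)$ to $f^*\Q$. Indeed, $\P\to\widehat\P$ is fully faithful, hence Cartesian. Conversely, $f^*\Q\to\Q$ is a Dwyer--Kan equivalence, hence a completion. The last claim holds because levelwise base change preserves Dwyer--Kan equivalences.
\end{proof}

Let $\mathcal I_C$ be the completion of the initial $C$-colored operad, so that $\Map(\mathcal I_C,\Q)\simeq(\col\Q)^C$. Completion and restriction of colors form an adjunction
\[j:\Op_C(\V)\rightleftarrows\Op(\V)_{\mathcal I_C/}:r.\]
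By the lemma, $j$ is fully faithful. The counit $jr\Q\to\Q$ is the inclusion of a full suboperad, and so it is a monomorphism. Every operad is in the image of $j$ for some set $C$. We fix such a presentation of $\P$ and often omit $j$.

For $\P\in\Op_X(\V)$ and $\O\in\Op_Y(\Spc)$, the \textbf{levelwise product} $\P\boxtimes\O$ is obtained by restricting both operads to $X\times Y$ and applying the symmetric monoidal functor $\V\times\Spc\to\V$. It preserves Dwyer--Kan equivalences, so it descends to complete operads. For $\V=\Spc$ it is the Cartesian product.

\subsection{Tangent categories and infinitesimal bimodules}\label{s:tangent}

The tangent bundle $\T\C$ of a presentable category $\C$ consists of the excisive functors $\Sfin\to\C$. The category $\T_Z\C$ is the fiber over $Z$ of evaluation at the point, and $\Omega^\infty$ is evaluation at $S^0$ \cite[\S7.3]{HA}. The inclusion of $\T\C$ into all functors has a left adjoint $(-)^\exc$, which does not change the value at the point. We have
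\[\rL_Z=(K\mapsto K\odot Z)^\exc,\qquad \rL_Z[1]=(K\mapsto\Sigma K\odot Z)^\exc.\]
The following facts are proved in \cite{HNP2} for every base category $\V$.

\begin{enumerate}[(T1)]
\item The localization $\Fun(\Sfin,\V)\to\T\V$ is symmetric monoidal for the pointwise tensor product.
\item Writing objects of $\T\V$ as pairs $(Z,M)$ with $M\in\T_Z\V$, one has
\[(Z,M)\otimes(Z',M')\simeq(Z\otimes Z',\ Z\otimes M'\oplus M\otimes Z').\]
\item For every $\infty$-operad $\O$, one has $\T\Alg_\O(\V)\simeq\Alg_\O(\T\V)$.
\end{enumerate}

In particular $\T\Op_C(\V)\simeq\Op_C(\T\V)$. By (T1), the excisive approximation of a functor $\Sfin\to\Op_C(\V)$ is computed levelwise.

\begin{dfn}
The category $\Ib(\P)\simeq\T_\P\Op_C(\V)$ is the fiber of $\Op_C(\T\V)\to\Op_C(\V)$ over $\P$. For $N\in\Ib(\P)$ we put $\P\ltimes N=\Omega^\infty N$.
\end{dfn}

By (T2), $N$ consists of objects $N(\uc)\in\T_{\P(\uc)}\V$ with coherent partial left and right compositions by $\P$. If $\V$ is stable, then $\T_Z\V\simeq\V$ and $\rL_Z$ corresponds to $Z$. In that case $N$ is an infinitesimal bimodule, and $\P\ltimes N$ is the square-zero extension with levels $\P(\uc)\oplus N(\uc)$.

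\begin{rem}\label{r:strict}
Over a field of characteristic $0$, the category $\Op(\Mod_\kk)$ is the Dwyer--Kan homotopy theory of strict dg operads \cite[\S5.2]{CH}. Over other rings we take it as the definition. For fixed colors, strict dg operads present $\Op_C(\Mod_\kk)$ over every ring \cite[\S7]{WY}. So for a $\Sigma$-cofibrant strict $\P$, the Quillen equivalence $\operatorname{IbMod}(\P)\simeq\T_\P\Op_C$ of \cite{Ho} identifies $\Ib(\P)$ with the derived category of strict infinitesimal bimodules. We use this only to compare with \cite{HH} and in examples.
\end{rem}

\section{Quillen cohomology of enriched operads}

In this section $\V$ is an arbitrary base category.

\subsection{Operadic tangent categories}

Model-categorical versions of the following statement are in \cite{HNP1,Ho}.

\begin{prop}\label{p:tan}
Restriction of colors induces an equivalence $\T_\P\Op(\V)\simeq\Ib(\P)$. For every functor $E:\Sfin\to\Op_C(\V)$ with $E(*)=\P$, it sends $(jE)^\exc$ to $E^\exc$.
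\end{prop}

\begin{proof}
Put $\C_0=\Op_C(\V)_{\P//\P}$ and $\C=\Op(\V)_{\P//\P}$. We have an adjunction $j:\C_0\rightleftarrows\C:r$ of pointed categories, with $j$ fully faithful. Its counit is a monomorphism, so $\Omega$ takes the counit to an equivalence.

Put $s=\Omega j$. For a finite diagram $\Q_i$ in $\C_0$ we have $\lim\Q_i\simeq r\lim j\Q_i$. Hence the comparison map $j\lim\Q_i\to\lim j\Q_i$ is a counit, and $s$ is left exact. Moreover $sr\simeq\Omega$ and $rs\simeq\Omega rj\simeq\Omega$. So $r$ and $s$ induce functors on spectrum objects, and both composites are equivalences. Therefore $\Sp(r)$ is an equivalence.

Finally, for $M\in\Sp(\C)$ we have
\[\Map((jE)^\exc,M)\simeq\Map(jE,M)\simeq\Map(E,rM)\simeq\Map(E^\exc,rM),\]
which proves the second claim.
\end{proof}

We write $\widetilde N\in\T_\P\Op(\V)$ for the object corresponding to $N\in\Ib(\P)$, and $\HQ^\star(\P;N)$ for $\HQ^\star(\P;\widetilde N)$. Note that $\P\ltimes N$ is the full suboperad of $\Omega^\infty\widetilde N$ on the colors coming from the zero section.

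\subsection{Tensoring an operad with a space}

For a space $X$, let $X^\sqcup$ be the coCartesian operad of \cite[\S2.4.3]{HA}. Its space of colors is $X$, and its operations $(x_1,\dots,x_m)\to x$ are the $m$-tuples of paths from the $x_i$ to $x$. In particular $*^\sqcup=\Com$. If $X$ is pointed and connected, then $X^\sqcup$ is the completion of its restriction $\O_X$ to the base point, and $\O_X(m)=(\Omega X)^m$.

Each point of $X$ gives a map $\P=\P\boxtimes\Com\to\P\boxtimes X^\sqcup$. These assemble into a map in $\Op(\V)$,
\[\alpha_{\P,X}:X\odot\P\longrightarrow\P\boxtimes X^\sqcup,\]
natural in $\P$ and $X$.

\begin{prop}\label{p:tensor}
If $X$ is connected, then $\alpha_{\P,X}$ is an equivalence.
\end{prop}

\begin{proof}
For a symmetric monoidal left adjoint $\phi$, the functor $\phi_!$ commutes with $\odot$ and $\boxtimes$. Hence
\[\phi_!(\alpha_{\P,X})\simeq\alpha_{\phi_!\P,X}.\tag{$*$}\]

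\emph{Step 1: $\V=\Spc$.} By \cite[Theorem 2.4.3.18]{HA}, for all $\infty$-operads $\P,\Q$ the canonical map
\[\Alg_{X^\sqcup\times\P}(\Q)\longrightarrow\Fun(X,\Alg_\P(\Q))\]
is an equivalence. Passing to maximal subgroupoids gives the claim.

\emph{Step 2: free base categories.} Let $U$ be the free $\mathrm E_\infty$-monoid on a set $\Lambda$, and put $\V_\Lambda=\Fun(U,\Spc)\simeq\Spc_{/U}$, with Day convolution. This is the free base category on objects $e_\lambda$, $\lambda\in\Lambda$ \cite[\S4.8.1]{HA}. The total space functor $p:\V_\Lambda\to\Spc$ is a conservative symmetric monoidal left adjoint.

Let $\P\in\Op(\V_\Lambda)$. By $(*)$ and Step 1, $p$ takes every level of the map $\alpha_{\P,X}$ to an equivalence. So $\alpha_{\P,X}$ is fully faithful. It is also essentially surjective: since $X$ is connected, so is the map $\P\to\P\boxtimes X^\sqcup$ given by a point of $X$, and that map factors through $\alpha_{\P,X}$. Thus $\alpha_{\P,X}$ is an equivalence.

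\emph{Step 3: free operads.} Let $\V$ be arbitrary, let $\Lambda$ be the set of sequences in $C$, and let $\P\in\Op_C(\V)$ be free on $(M_\lambda)\in\V^\Lambda$. There is a symmetric monoidal left adjoint $\phi:\V_\Lambda\to\V$ with $\phi(e_\lambda)=M_\lambda$. Its right adjoint commutes with the forgetful functors, so $\phi$ commutes with the free operad functors. Hence $\P$ is the base change of the free operad on $(e_\lambda)$. Now apply $(*)$ and Step 2.

\emph{Step 4: all operads.} By (O3), every $\P\in\Op_C(\V)$ is a geometric realization of free operads. The functor $j:\Op_C(\V)\to\Op(\V)$ preserves sifted colimits, since it is a left adjoint followed by the projection from an undercategory. So $\P\mapsto X\odot j\P$ preserves sifted colimits. After choosing a base point, the target of $\alpha$ is $j(\P\boxtimes\O_X)$. It too preserves sifted colimits in $\P$, because these are levelwise in $\Op_C(\V)$. The claim follows from Step 3.
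\end{proof}

\subsection{Cotangent complex}

\begin{cons}
Put
\[t=(K\mapsto\O_{\Sigma K})^\exc\in\Ib(\Com),\qquad \oL_\P=(K\mapsto\P\boxtimes\O_{\Sigma K})^\exc\in\Ib(\P),\]
where $\Com$ is taken in spaces. By (T1), $\oL_\P$ is the levelwise product $\P\boxtimes t$, formed using the symmetric monoidal functor $\V\times\T\Spc\to\T\V$.
\end{cons}

\begin{lem}\label{l:levels}
We have $t(m)\simeq\mathbb S^{\oplus m}$ and $\oL_\P(\uc)\simeq(\rL_{\P(\uc)})^{\oplus m}$.
\end{lem}

\begin{proof}
By the Freudenthal suspension theorem, $K\to\Omega\Sigma K$ induces an equivalence on excisive approximations. So $(K\mapsto\Omega\Sigma K)^\exc$ is $\rL_*=\mathbb S$, and (T1) and (T2) give $t(m)\simeq\mathbb S^{\oplus m}$. For $Z\in\V$, the functor $\Sp\to\T_Z\V$ induced by $X\mapsto X\odot Z$ preserves colimits and sends $\mathbb S$ to $\rL_Z$. Take $Z=\P(\uc)$.
\end{proof}

\begin{rem}
Composition in $\O_X$ is given by
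\[(g_1,\dots,g_m)\circ_i(h_1,\dots,h_n)=(g_1,\dots,g_{i-1},\,g_ih_1,\dots,g_ih_n,\,g_{i+1},\dots,g_m).\]
The image of $t$ over a ring $\kk$ has levels $\kk^m$, concentrated in degree $0$, so it is determined by the linearization of this formula. The right action repeats the $i$-th coordinate $n$ times, and the left action includes a summand. This is the Pirashvili functor \cite{Pir}. Hence, for a strict dg operad, $\oL_\P$ is the infinitesimal bimodule $\P\circ_{(1)}\mathcal I_C$ of \cite[\S3.1]{HH}.
\end{rem}

\begin{thm}\label{t:cotan}
For every base category $\V$ and every $\P\in\Op(\V)$, the equivalence $\T_\P\Op(\V)\simeq\Ib(\P)$ sends $\rL_\P$ to $\oL_\P[-1]$. Consequently
\[\HQ^\star(\P;N)\simeq\Map_{\Ib(\P)}(\oL_\P,N[1]).\]
\end{thm}

\begin{proof}
The space $\Sigma K$ is connected for every $K\in\Sfin$. By Proposition~\ref{p:tensor},
\[\rL_\P[1]=(K\mapsto\Sigma K\odot\P)^\exc\simeq\big(K\mapsto j(\P\boxtimes\O_{\Sigma K})\big)^\exc.\]
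By Proposition~\ref{p:tan}, the right side corresponds to $\oL_\P$.
\end{proof}

\section{Deformation theory and Quillen cohomology}

From now on $\V$ is stable. For $M\in\V$ we put $|M|=\Map(\one,M)$ and $H_iM=\pi_0|M[-i]|$. We write $\P_R$ for the base change of $\P$ to $\Mod_R$. The gluing statements used below are proved in Appendix~\ref{s:app}.

\subsection{Curvature and lifts}\label{s:curv}

\begin{obs}\label{o:section}
Let $Z\to B$ be a map of spaces with a section $0$, and let $z$ be a point of the fiber $Z_b$. Then $z$ lies in a component of $Z$ met by the section if and only if $z$ is connected to $0(b)$ within $Z_b$. Indeed, given a path from $z$ to $0(b')$, project it to $B$ and append the image under $0$ of the reversed projection. The result projects to a nullhomotopic loop.
\end{obs}

Let $N\in\Ib(\P)$. A point $\xi\in\HQ^\star(\P;N)$ is a section of $\Omega^\infty\widetilde N\to\P$. For a color $c$, let $Z_c(N)$ be the fiber of $\col\Omega^\infty\widetilde N\to\col\P$ over $c$, pointed by the zero section.

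By completeness, $\Omega Z_c(N)$ is the space of automorphisms of $c$ in $\P\ltimes N$ that lie over $\id_c$. The endomorphisms over $\id_c$ are the elements $1+b$ with $b\in|N(c;c)|$. Each is invertible, with inverse $1-b$. Since $\col$ preserves limits, we obtain
\[\Omega Z_c(N)\simeq|N(c;c)|,\qquad Z_c(N)\simeq\Omega Z_c(N[1])\simeq|N(c;c)[1]|.\]

\begin{dfn}
The \textbf{curvature} of $\xi$ at $c$ is the class of $\xi(c)$ in $\pi_0Z_c(N)=H_{-1}N(c;c)$. A \textbf{lift} of $c$ is a path in $Z_c(N)$ from $\xi(c)$ to the base point. The \textbf{space of lifts} is the pullback
\[Y_\xi=\col\P\times_{\col\Omega^\infty\widetilde N}\col\P\]
of $\xi$ and the zero section.
\end{dfn}

The two projections $Y_\xi\to\col\P$ agree, because both maps are sections. The fiber over $c$ is the space of lifts of $c$. It is either empty or a torsor under $|N(c;c)|$.

\begin{lem}\label{l:flat}
The space $\Sec(N)$ of sections of $\P\ltimes N\to\P$ in $\Op(\V)$ is the union of those components of $\HQ^\star(\P;N)$ on which all curvatures vanish.
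\end{lem}

\begin{proof}
A section factors through the full suboperad $\P\ltimes N$ exactly when every $\xi(c)$ is equivalent to a color in the image of the zero section. Apply Observation~\ref{o:section}.
\end{proof}

\begin{rem}\label{r:curv}
If $\xi$ is viewed as a map $\oL_\P\to N[1]$, its curvature at $c$ is the image of $\id_c\in\oL_\P(c;c)=\P(c;c)$. Indeed, $\xi$ corresponds to a map $S^1\odot\P\to\P\ltimes N[1]$, and $\xi(c)$ is the image of the loop $S^1\odot c$. In $\P\boxtimes\O_{S^1}$ this loop is the product of $\id_c$ with the generator of $\Omega S^1$, which maps to $1+\id_c$ in $\P\ltimes\oL_\P$.
\end{rem}

Now let $A\in\V$. Let $\P\otimes A\in\Ib(\P)$ be the excisive functor $K\mapsto\P\otimes(\one\oplus A\wedge K)$. Its levels are $\P(\uc)\otimes A$.

\begin{dfn}
A map $u:M\to M\otimes A[1]$ is \textbf{locally nilpotent} if its telescope
\[\Tel(u)=\colim\big(M\xrightarrow{u}M\otimes A[1]\xrightarrow{u\otimes\id}M\otimes A[1]^{\otimes2}\to\cdots\big)\]
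is zero.
\end{dfn}

For $\V=\Mod_\kk$ and $A=\kk[n]$, this says that each homology class is killed by some power of $u$.

\begin{dfn}\label{d:adm}
Let $\xi\in\Sec(\P\otimes A[1])$, and let $\uy$ be a sequence of lifts of the colors in $\uc$. The lifts identify each color $\xi(c_i)$ with $c_i$, and $\xi(c)$ with $c$. So $\xi$ induces a map
\[(\id,u_{\uy}):\P(\uc)\longrightarrow\P(\uc)\oplus\P(\uc)\otimes A[1].\]
Up to equivalence, $u_{\uy}$ depends only on the components of $Y_\xi$ that contain the lifts. A subset $S\subseteq\pi_0Y_\xi$ is \textbf{admissible} if it surjects onto $\pi_0\col\P$ and $u_{\uy}$ is locally nilpotent for every sequence $\uy$ of lifts in $S$.
\end{dfn}

\subsection{Main theorem}

\begin{thm}\label{t:main}
Let $\P\in\Op(\V)$ and $A\in\V$. There is a map
\[\kappa_A:\Def(\P,\one\oplus A)\longrightarrow\HQ^\star(\P;\P\otimes A[1]),\]
natural in $A$, with the following fibers. If $\xi$ has a nonzero curvature, the fiber over $\xi$ is empty. Otherwise it is the discrete set of admissible subsets $S\subseteq\pi_0Y_\xi$. The deformation $\Q$ corresponding to $S$ has $\pi_0\col\Q=S$.
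\end{thm}

\begin{proof}
Put $R^+=\one\oplus A[1]$, so that $\one\oplus A\simeq\one\times_{R^+}\one$ as augmented algebras. Since $\Def(\P,\one)$ is contractible, this square gives a map
\[\gamma_A:\Def(\P,\one\oplus A)\longrightarrow\Omega\Def(\P,R^+).\]

The target of $\gamma_A$ is the space of automorphisms of $\P_{R^+}$ that reduce to $\id_\P$. We claim that every endomorphism $g$ reducing to $\id_\P$ is an automorphism. An $R^+$-module $M$ with reduction $\overline M=M\otimes_{R^+}\one$ is an extension of $\overline M$ by $\overline M\otimes A[1]$. So reduction is conservative, and $g$ is fully faithful. The map $\pi_0\col\P\to\pi_0\col\P_{R^+}$ is surjective and has a retraction, so it is bijective. Hence $g$ is essentially surjective, which proves the claim.

By the adjunction between base change and restriction of scalars, the endomorphisms of $\P_{R^+}$ that reduce to $\id_\P$ are the sections of $\P\ltimes(\P\otimes A[1])\to\P$. Therefore
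\[\Omega\Def(\P,R^+)\simeq\Sec(\P\otimes A[1])\subseteq\HQ^\star(\P;\P\otimes A[1]),\]
naturally in $A$. Let $\kappa_A$ be the composite of $\gamma_A$ with this inclusion. By Lemma~\ref{l:flat}, its fiber is empty over points with a nonzero curvature.

For $\xi\in\Sec(\P\otimes A[1])$, the fiber of $\kappa_A$ is that of $\gamma_A$. It is computed by Proposition~\ref{p:glue}, applied to the gluing datum $q=(\P,\P_{R^+},\P)$ whose two structure maps are given by $\xi$ and by the zero section. For this datum $Y_q=Y_\xi$, and the operator attached to the glued level $\Q_q(\uy)$ is $u_{\uy}$. By Lemma~\ref{l:nil}, the two conditions of Proposition~\ref{p:glue} say exactly that $S$ is admissible.
\end{proof}

In particular, for every operad and at every base point, $\kappa_A$ is injective on $\pi_1$ and bijective on $\pi_i$ for $i\ge2$.

\begin{cor}\label{c:bounded}
Let $\P$ be a dg operad over a commutative ring, and let $A$ be connective. Suppose that each level of $\P$ is bounded below.
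\begin{enumerate}[(1)]
\item The image of $\pi_0\kappa_A$ is the kernel of the curvature map
\[\HQ^1(\P;\P\otimes A)\longrightarrow\prod_cH_{-2}(\P(c;c)\otimes A).\]
\item If $H_{-1}(\P(c;c)\otimes A)=0$ for all $c$, then $\kappa_A$ is an inclusion of components. Otherwise $\pi_0\kappa_A$ is not injective.
\end{enumerate}
In particular, $\kappa_A$ is an equivalence when every $\P(c;c)$ is connective.
\end{cor}

\begin{proof}
The terms of each telescope become arbitrarily highly connected, so all operators are locally nilpotent. Thus every subset that surjects onto $\pi_0\col\P$ is admissible. When the curvatures vanish, $\pi_0Y_\xi$ itself is such a subset. This proves (1).

If the groups in (2) vanish, the nonempty fibers of $Y_\xi\to\col\P$ are connected, so there is at most one admissible subset. Otherwise take $\xi=0$. The trivial lifts give a section of $Y_0\to\col\P$. By Observation~\ref{o:section}, the components it meets form a proper subset $S_0$ of $\pi_0Y_0$. Both $S_0$ and $\pi_0Y_0$ are admissible. They define inequivalent deformations, since only $S_0$ maps injectively to $\pi_0\col\P$.
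\end{proof}

\subsection{Formal moduli problems}

Let $\kk$ be a field and $\V=\Mod_\kk$. An augmented $\mathrm E_\infty$-algebra $R$ over $\kk$ is \textbf{artinian} if it is connective, $\pi_*R$ is finite-dimensional and $\pi_0R$ is local. A \textbf{Schlessinger square} is a pullback $R=R_1\times_{R_0}R_2$ of artinian algebras in which both maps $\pi_0R_i\to\pi_0R_0$ are surjective. The functor $\Def(\P,-)$ is a \textbf{formal moduli problem} if it takes Schlessinger squares to pullbacks.

For an $R$-module $M$ we put $\overline M=M\otimes_R\kk$.

\begin{lem}\label{l:nak}
Let $R$ be artinian, with $\pi_iR=0$ for $i>a$, and let $M$ be an $R$-module.
\begin{enumerate}[(1)]
\item If $\overline M$ is zero, or connective, then so is $M$.
\item If $H_i\overline M=0$ for $m-a\le i\le m$, then $\overline{\tau_{>m}M}\simeq\tau_{>m}\overline M$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $R$ and its augmentation ideal $\mathfrak m$ have finite filtrations by $R$-modules with layers $\kk[s]$, $0\le s\le a$. So $M$ and $M\otimes_R\mathfrak m$ have finite filtrations with layers $\overline M[s]$. This gives (1).

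For (2), put $M'=\tau_{\le m}M$. The complex $\overline{\tau_{>m}M}$ has homology only in degrees above $m$. So it suffices to show that $H_i\overline{M'}=0$ for $i>m$. We have $H_i\overline{M'}=H_i\overline M$ for $i\le m$, and this group vanishes for $m-a\le i\le m$. For $i>m$, use the exact sequence
\[0=H_iM'\longrightarrow H_i\overline{M'}\longrightarrow H_{i-1}(M'\otimes_R\mathfrak m).\]
The last term is filtered by subquotients of the groups $H_{i-1-s}\overline{M'}$ with $0\le s\le a$. These vanish by induction on $i$.
\end{proof}

We now use the adjunction $F:\Mod_R\rightleftarrows\W:G$ of Appendix~\ref{s:app}, where $\W=\Mod_{R_1}\times_{\Mod_{R_0}}\Mod_{R_2}$.

\begin{lem}\label{l:lac}
Given a Schlessinger square, let $E=(M_1,M_0,M_2)\in\W$. If the common reduction $\overline{M_i}$ is lacunary, then $E$ is in the essential image of $F$.
\end{lem}

\begin{proof}
Suppose first that the $M_i$ are bounded below. This case is known \cite[Theorem 16.2.0.2]{SAG}, and we recall the argument. The cofiber $E'=(M_1',M_0',M_2')$ of $FGE\to E$ is bounded below, and $GE'=0$. If $E'\ne0$, let $l$ be the lowest degree in which $M'_1$ or $M'_2$ has homology. Both maps $H_lM_i'\to H_lM_0'$ are surjective. On the other hand, $GE'=0$ says that $H_lM_1'\oplus H_lM_2'\to H_lM'_0$ is bijective. This forces both summands to vanish, a contradiction.

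In general, choose $a$ as in Lemma~\ref{l:nak} for all three rings. Let $m$ be such that $\overline{M_i}$ has no homology in degrees $m-a,\dots,m$. The natural maps
\[(\tau_{>m}M_i)\otimes_{R_i}R_0\longrightarrow\tau_{>m}M_0\]
become equivalences after reduction to $\kk$, by Lemma~\ref{l:nak}(2). Hence they are equivalences, by Lemma~\ref{l:nak}(1). So the truncations define a bounded below object $E_{>m}$ of $\W$, which lies in the image of $F$. There are arbitrarily negative such $m$, and $E$ is the colimit of the $E_{>m}$. The image of $F$ is closed under colimits, because $F$ is a fully faithful left adjoint.
\end{proof}

\begin{thm}\label{t:fmp}
Let $\P$ be a dg operad over a field $\kk$, and let $A$ range over the finite-dimensional connective complexes. Consider the following conditions.
\begin{enumerate}[\quad(a)]
\item $\Def(\P,-)$ is a formal moduli problem.
\item $\kappa_A$ is an equivalence for every $A$.
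\item $\P(c;c)$ is connective for every color $c$.
\end{enumerate}
Then:
\begin{enumerate}[(1)]
\item The universal map $\Def(\P,-)\to\widehat\Def(\P,-)$ to a formal moduli problem has discrete fibers, and $\widehat\Def(\P,\kk\oplus A)\simeq\HQ^\star(\P;\P\otimes A[1])$.
\item Condition \textup{(a)} always implies \textup{(b)} and \textup{(c)}.
\item If every level of $\P$ is lacunary, the three conditions are equivalent.
\item Let $M$ be a complex that is not lacunary. The single-colored operad with $\P(0)=M$, $\P(1)=\kk$ and all other levels zero satisfies \textup{(c)}, but neither \textup{(a)} nor \textup{(b)}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{p:glue}, for every pullback of artinian algebras the map
\[\Def(\P,R)\longrightarrow\Def(\P,R_1)\times_{\Def(\P,R_0)}\Def(\P,R_2)\tag{$**$}\]
has discrete fibers. This says that $\Def(\P,-)$ is $2$-proximate. By \cite[Theorem 5.1.9]{DAGX}, for such a functor the universal map to a formal moduli problem has discrete fibers. A map with discrete fibers is an equivalence on double loop spaces. Using Theorem~\ref{t:main} we get
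\begin{align*}
\widehat\Def(\P,\kk\oplus A)&\simeq\Omega^2\widehat\Def(\P,\kk\oplus A[2])\simeq\Omega^2\Def(\P,\kk\oplus A[2])\\
&\simeq\Omega^2\HQ^\star(\P;\P\otimes A[3])\simeq\HQ^\star(\P;\P\otimes A[1]).
\end{align*}

(2) Assume (a). By naturality, $\kappa_A\simeq\Omega^2\kappa_{A[2]}$. This is an equivalence by Theorem~\ref{t:main}, so (b) holds.

Suppose that (c) fails, and choose $0\ne x\in H_{-n-1}\P(c;c)$ with $n\ge0$. Let $B=\kk[\varepsilon]/(\varepsilon^2)$, and consider the Schlessinger square
\[B\oplus B[n]\simeq B\times_{B\oplus B[n+1]}B.\]
The fiber of $(**)$ over the trivial point is the fiber over $\xi=0$ of the map $\kappa_{B[n]}$, formed for the operad $\P_B$ in the base category $\Mod_B$. By Theorem~\ref{t:main}, it is the set of admissible subsets of the corresponding $\pi_0Y_0$. We exhibit two.

The lifts of $c$ are the automorphisms $1+b$ with $b\in|\P_B(c;c)[n+1]|$. Let $S_0$ be the set of classes of trivial lifts, and let $S_1$ be obtained from $S_0$ by adding the class of the lift with $b=\varepsilon x$. Since $\varepsilon x\ne0$, Observation~\ref{o:section} gives $S_1\ne S_0$. The lifts representing $S_1$ all become trivial after base change along $B\to\kk$. So every operator $u$ they determine satisfies $u\otimes_B\kk\simeq0$. Then $\Tel(u)\otimes_B\kk=0$, and $\Tel(u)=0$ by Lemma~\ref{l:nak}(1). Thus $S_0$ and $S_1$ are both admissible, which contradicts (a).

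(3) Assume that the levels are lacunary. By Lemmas~\ref{l:lac} and~\ref{l:nil}, all the operators $u_{\uy}$ are locally nilpotent. So the proof of Corollary~\ref{c:bounded}(2) applies. Taking $A=\kk[n]$ for all $n\ge0$, it shows that (b) implies (c).

It remains to show that (c) implies (a). Fix a Schlessinger square and a point $q=(\Q_1,\Q_0,\Q_2)$ of the target of $(**)$. Condition (ii) of Proposition~\ref{p:glue} holds for every subset, by Lemma~\ref{l:lac}. So it suffices to prove that both maps $\pi_0Y_q\to\pi_0\col\Q_i$ are bijective.

Let $\Q$ be a deformation of $\P$ over an artinian algebra. A unary operation $f\in H_0\Q(y;y')$ is invertible if and only if composition with $f$ is an equivalence $\Q(z;y)\to\Q(z;y')$ for all colors $z$. By Lemma~\ref{l:nak}(1), $f$ is therefore invertible as soon as its reduction is.

Suppose that $y$ and $y'$ have equivalent reductions. Then $\Q(y;y')$ reduces to a complex equivalent to some $\P(c;c)$, so it is connective. Hence $H_0\Q(y;y')$ surjects onto $H_0$ of its reduction. An equivalence between the reductions therefore lifts, and the lift is invertible. It follows that the surjection $\pi_0\col\Q\to\pi_0\col\P$ is a bijection.

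In particular, the maps $\col\Q_i\to\col\Q_0$ are bijective on $\pi_0$. They are also surjective on $\pi_1$. Indeed, $H_0\Q_i(y;y)\to H_0\Q_0(y;y)$ is surjective, because $\Q_i(y;y)$ is connective and $\pi_0R_i\to\pi_0R_0$ is surjective, and lifts of invertible elements are invertible. So these two maps have connected fibers. The projections $Y_q\to\col\Q_i$ are their base changes, and hence are bijective on $\pi_0$.

(4) Since $M$ is not lacunary, there are $d\ge1$ and nonzero homology classes $x_i$, $i\ge0$, whose degrees $n_i$ satisfy $1\le n_i-n_{i+1}\le d$. Let $A[1]$ have basis $e_1,\dots,e_d$, with $e_s$ in degree $s$. Identify $M$ with its homology and extend the $x_i$ to a homogeneous basis. Define $u:M\to M\otimes A[1]$ by
\[u(x_i)=x_{i+1}\otimes e_{n_i-n_{i+1}},\]
and by zero on the other basis vectors. The class $x_0$ survives in $\Tel(u)$, so $u$ is not locally nilpotent.

The operad $\P$ is free on $M$ in arity $0$. So $(\id,u)$ defines a point $\xi\in\Sec(\P\otimes A[1])$. Since $H_{-1}(\P(1)\otimes A)=0$, the set $\pi_0Y_\xi$ has one element, and its operator in arity $0$ is $u$. So there is no admissible subset, and (b) fails. By (2), so does (a).
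\end{proof}

\begin{rem}
In characteristic $0$, part (1) and the Pridham--Lurie theorem \cite{Pri,DAGX} attach to every dg operad a dg Lie algebra $\mathfrak g$ with $H^n\mathfrak g\cong\HQ^n(\P;\P)$. Parts (2) and (3) say when $\mathfrak g$ governs the actual deformations of $\P$.
\end{rem}

\begin{rem}
Since $F$ is fully faithful, Lemma~\ref{l:lac} and the operator constructed in (4) also show that the deformation functor of a complex over a field is a formal moduli problem if and only if the complex is lacunary. Compare \cite[\S5.2]{DAGX}, where boundedness below is shown to suffice.
\end{rem}

\subsection{Examples}

\begin{example}
Let $\P$ be a single-colored dg operad over a field, with $\P(1)=\kk$ and every level finite-dimensional. Then $\Def(\P,-)$ is a formal moduli problem and the maps $\kappa_A$ of Theorem~\ref{t:fmp} are equivalences. This covers all operadic suspensions and desuspensions of the Lie, Poisson and $\mathrm E_n$-operads.
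\end{example}

\begin{example}
Regard $\P=\kk[x]/(x^2)$ as an operad with only unary operations, and take $A=\kk$.

If $x$ has degree $-1$, then $\pi_0\Def(\P,\kk[\varepsilon]/(\varepsilon^2))\to\HQ^1(\P;\P)$ is not injective, by Corollary~\ref{c:bounded}(2).

If $x$ has degree $-2$, this map is not surjective. Indeed, $\oL_\P=\P$, and multiplication by $x$ is a bimodule map $\P\to\P[2]$. By Theorem~\ref{t:cotan} it defines a class in $\HQ^1(\P;\P)$. By Remark~\ref{r:curv}, the curvature of this class is $x\ne0$.
\end{example}

\subsection{Deformation theory of dg $\mathrm E_n$-operads}

Let $\mathbb E_n$ be the operad of chains on the little $n$-discs over a commutative ring $\kk$. Harpaz and Hoang \cite[\S4]{HH} construct, over any $\kk$, a cofiber sequence of infinitesimal bimodules
\[\mathrm{Free}(\kk)\longrightarrow\mathbb E_n\longrightarrow\oL_{\mathbb E_n}[n],\]
whose first term is free on $\kk$ in arity $0$. Put $\HH^\star(\mathbb E_n;N)=\Map(\mathbb E_n,N)$. The consequence for deformations, which they obtain over fields of characteristic $0$, now holds in general.

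\begin{cor}
For every commutative ring $\kk$ and every connective complex $A$, there is a fiber sequence
\[\Omega^{n+2}\Def(\mathbb E_n,\kk\oplus A)\longrightarrow\HH^\star(\mathbb E_n;\mathbb E_n\otimes A)\longrightarrow|A|.\]
\end{cor}

\begin{proof}
By Corollary~\ref{c:bounded} and Theorem~\ref{t:cotan}, $\Def(\mathbb E_n,\kk\oplus A)\simeq\Map(\oL_{\mathbb E_n},\mathbb E_n\otimes A[2])$. Now map the cofiber sequence to $\mathbb E_n\otimes A$.
\end{proof}

\appendix

\section{Gluing along Cartesian squares of algebras}\label{s:app}

Let $\V$ be stable, and let $R=R_1\times_{R_0}R_2$ be any pullback of commutative algebras in $\V$. Put $\W=\Mod_{R_1}\times_{\Mod_{R_0}}\Mod_{R_2}$. Base change gives a symmetric monoidal functor $F:\Mod_R\to\W$, with right adjoint
\[G(M_1,M_0,M_2)=M_1\times_{M_0}M_2.\]
Since $M\otimes_R-$ is exact, the unit $M\to GFM$ is an equivalence. So $F$ is fully faithful.

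\subsection{Gluing operads}

Consider the map
\[\gamma:\Op(\Mod_R)^\simeq\longrightarrow\Op(\Mod_{R_1})^\simeq\times_{\Op(\Mod_{R_0})^\simeq}\Op(\Mod_{R_2})^\simeq.\]
For a point $q=(\Q_1,\Q_0,\Q_2)$ of the target, put
\[Y_q=\col\Q_1\times_{\col\Q_0}\col\Q_2.\]
For a sequence $\uy$ in $Y_q$, the corresponding levels of the three operads form an object $\Q_q(\uy)\in\W$.

\begin{prop}\label{p:glue}
The fiber of $\gamma$ over $q$ is discrete. Its points are the subsets $S\subseteq\pi_0Y_q$ such that:
\begin{enumerate}[(i)]
\item $S$ surjects onto $\pi_0\col\Q_1$ and onto $\pi_0\col\Q_2$;
\item $\Q_q(\uy)$ is in the essential image of $F$ for every sequence $\uy$ in $S$.
\end{enumerate}
The operad corresponding to $S$ has the union of the components in $S$ as its space of colors. If the square is one of augmented algebras, the same description applies to the fibers of
\[\Def(\P,R)\longrightarrow\Def(\P,R_1)\times_{\Def(\P,R_0)}\Def(\P,R_2).\]
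\end{prop}

\begin{proof}
By (O1), $\Op^\fl(\W)$ is the pullback of the three categories $\Op^\fl(\Mod_{R_i})$. By Lemma~\ref{l:flag}, $\Op^\fl(\W)^\simeq$ is therefore the space of pairs $(q,f:X\to Y_q)$ such that $X\to\col\Q_i$ is surjective on $\pi_0$ for $i=1,2$. The operad $\Q$ attached to such a pair has space of colors $X$ and levels $\Q(\underline x)=\Q_q(f\underline x)$.

We determine when $\Q$ is complete. Mapping spaces in $\W$ are pullbacks of mapping spaces in the three module categories. So the underlying category of $\Q$ has as its mapping spaces the pullbacks of those of the $\Q_i$. In particular, a unary operation of $\Q$ is invertible exactly when its three images are. Since the $\Q_i$ are complete, the space of invertible operations from $x$ to $x'$ is the space of paths from $fx$ to $fx'$ in $Y_q$. Thus $\Q$ is complete if and only if $f$ is an inclusion of components.

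It follows that $\Op(\W)^\simeq$ is the space of pairs $(q,S)$ satisfying (i). By (O1), $F$ identifies $\Op^\fl(\Mod_R)$ with the $\W$-operads whose levels lie in the image of $F$. This identification preserves underlying categories, and hence completeness. So $\Op(\Mod_R)^\simeq$ is the space of pairs $(q,S)$ satisfying (i) and (ii), and $\gamma$ forgets $S$.

In the augmented case, $\gamma$ is a map over $\Op(\V)^\simeq$. Taking fibers over $\P$ gives the last assertion.
\end{proof}

\subsection{Gluing modules over a square-zero extension}

Now take $R_1=R_2=\one$ and $R_0=\one\oplus A[1]$, so that $R=\one\oplus A$. An object $E\in\W$ consists of $M_1,M_2\in\V$ and an $R_0$-linear equivalence $M_1\otimes R_0\simeq M_2\otimes R_0$. Its reduction identifies $M_1$ with $M:=M_2$. The equivalence is then adjoint to a map
\[(\id,u_E):M\longrightarrow M\oplus M\otimes A[1].\]

\begin{lem}\label{l:nil}
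An object $E$ is in the essential image of $F$ if and only if $u_E$ is locally nilpotent.
\end{lem}

\begin{proof}
The functor $E\mapsto\Tel(u_E)$ preserves colimits, as does $F$. The free modules $M\otimes R$ generate $\Mod_R$ under colimits, and $F(M\otimes R)$ has operator $0$. So the telescope vanishes on the image of $F$.

Conversely, suppose that $\Tel(u_E)=0$, and let $E'$ be the cofiber of $FGE\to E$. Then $\Tel(u_{E'})=0$, and $GE'=0$ because $F$ is fully faithful. The underlying object of $GE'$ is the fiber of $u_{E'}$, so $u_{E'}$ is an equivalence. Its source is then equivalent to its telescope, which is zero. Hence $E'=0$.
\end{proof}

\end{document}
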